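\documentclass[12pt]{amsart}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\lb}[1]{\langle#1\rangle}

\begin{document}

\title[Entropy of translators by slicing]{The entropy of the grim reaper and the bowl solitons by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E10}
\keywords{translators, entropy, bowl soliton, grim reaper, mean curvature flow}

\begin{abstract}
We give a short proof of Guang's theorem that the rotationally symmetric convex translator in $\R^{n+1}$ has the entropy of $\Sp^{n-1}$. First, we obtain the upper bound from Huisken's monotonicity formula and the fact that the horizontal slices are round spheres. Then we obtain the lower bound from Fatou's lemma. One argument covers the grim reaper and all the bowl solitons, and it needs neither the growth rate of the profile nor a tangent flow at infinity.
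\end{abstract}

\maketitle

\section{Introduction}

Let $\E$ denote the last coordinate vector of $\R^{n+1}$. A \textit{translator} is a smooth hypersurface $\Sigma^n\subset\R^{n+1}$ whose mean curvature $H$ and unit normal $\mathbf n$ are related by
\begin{equation}\label{eq:translator}
H=-\lb{\E,\mathbf n}.
\end{equation}
Such a hypersurface moves upward with unit speed under mean curvature flow (MCF). Translators also serve as models for type II singularities of the flow; see \cite{HS}.

The basic examples are the strictly convex, rotationally symmetric translators $\Gamma^n\subset\R^{n+1}$ (see \cite{AW}, \cite{CSS}). We write $\Gamma^n$ as the graph of $f(|x|)$, so that \eqref{eq:translator} becomes
\begin{equation}\label{eq:ode}
f''=(1+f'^2)\Big(1-\frac{(n-1)f'}{r}\Big),\qquad f(0)=f'(0)=0.
\end{equation}
The curve $\Gamma^1$ is the \textit{grim reaper}, with $f(r)=-\log\cos r$ on $[0,\pi/2)$. When $n\geq2$, the function $f$ is defined on $[0,\infty)$ and $\Gamma^n$ is the \textit{bowl soliton}.

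\vspace{2mm}
This note concerns their entropy. Following Colding and Minicozzi \cite{CM}, for a $k$-dimensional submanifold $\Sigma$ of a Euclidean space we set
\[
F_{z,t}(\Sigma)=(4\pi t)^{-\frac k2}\int_\Sigma \ee^{-\frac{|X-z|^2}{4t}}\,d\mu,
\qquad
\lambda(\Sigma)=\sup_{z,\;t>0}F_{z,t}(\Sigma),
\]
and call $\lambda(\Sigma)$ the \textit{entropy} of $\Sigma$. Guang computed it for every $\Gamma^n$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{G}}]\label{thm:main}
For every $n\geq1$, we have $\lambda(\Gamma^n)=\lambda(\Sp^{n-1})$. Explicitly, $\lambda(\Gamma^1)=2$ and
\[
\lambda(\Gamma^n)=n\alpha(n)\Big(\frac{n-1}{2\pi\ee}\Big)^{\frac{n-1}{2}}\qquad\text{for } n\geq2,
\]
where $\alpha(n)$ denotes the volume of the unit ball of $\R^n$.
\end{theorem}

In \cite{G}, Huisken's monotonicity formula \cite{H} is used to move the center and the scale of the Gaussian to infinity along a ray. The limit is then evaluated by integral estimates, separately for $n=1$ and $n\geq 2$. In the second case, these estimates rest on barrier arguments giving $f'(r)\sim r/(n-1)$.

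Later work put the first step in a general form. Chini \cite[Lemma 25]{C} and Kunikawa \cite[Lemma 3.1]{K} expressed the entropy of a translator as a limit of Gaussian areas, and Sun and Wang \cite[Corollary 2.4]{SW} identified it, when finite, with the Gaussian area of a tangent flow at $-\infty$. To deduce Theorem \ref{thm:main} from these results, one still has to identify the limit, for instance from the expansion of $f$ in \cite{CSS}, and to control the tails of the integrals.

\vspace{2mm}
Our proof does not evaluate this limit. Beyond convexity and symmetry, the only information it needs about the profile is that $f'$ is unbounded, which can be read off from \eqref{eq:ode}. For the upper bound, each horizontal slice is a round sphere, so its $F$-functional is at most $\lambda(\Sp^{n-1})$ \textit{whatever its radius is}. The slices are stacked almost vertically outside a compact cap, and monotonicity lets us discard the cap. For the lower bound, we are free to choose the scale of the Gaussian, and we match it to the radius of a high slice, \textit{whatever that radius is}.

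The individual tools are known. Lemma \ref{lem:mono} is the form of Huisken's formula used in \cite[Lemma 4.2]{G}, and we include a direct proof. Lemma \ref{lem:lower} is an instance of the lower semicontinuity of entropy. White \cite{W} used horizontal slices in bounding the entropy of a compact translator by the entropy of its boundary plus a cone density term. Sun and Wang \cite[Lemma 2.5]{SW} cut a translator into a compact part and an end to prove that its entropy is finite. The contribution here is that slicing gives the exact value, with no asymptotic analysis.

\section{Background and Preliminaries}

In this section, we fix notation and write the $F$-functional of $\Gamma=\Gamma^n$ as an integral over its slices.

\subsection{Notation and conventions}
Points of $\R^{n+1}$ are written $X=(x,y)$ with $x\in\R^n$ and $y\in\R$. The superscripts $T$ and $\perp$ denote tangential and normal parts, and $H=\dv_\Sigma\mathbf n$. Let $S_r\subset\R^n$ be the sphere of radius $r$ about the origin; for $n=1$ it consists of two points, with counting measure. A change of variables gives
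\begin{equation}\label{eq:scale}
F_{cz,\,c^2t}(c\Sigma)=F_{z,t}(\Sigma)\qquad\text{for all } c>0.
\end{equation}
In particular, $\lambda(S_r)=\lambda(\Sp^{n-1})$ for every $r>0$. We also set
\[
G_t(y)=(4\pi t)^{-\frac12}\ee^{-\frac{y^2}{4t}},\qquad\text{so that}\qquad \int_\R G_t=1.
\]

\subsection{Horizontal slices}
By strict convexity, $f'$ is positive and increasing for $r>0$. It is also unbounded. Indeed, $f'=\tan r$ when $n=1$. When $n\geq2$, a bound on $f'$ would force $f''\geq\frac12$ for large $r$ by \eqref{eq:ode}, which is incompatible with that bound. Hence the inverse function $\rho=f^{-1}$, defined on $[0,\infty)$, satisfies
\begin{equation}\label{eq:rho}
\rho'(y)\ \text{decreases to } 0 \text{ as } y\to\infty,\quad\text{and so}\quad \rho(y)/y\to0.
\end{equation}

The slice of $\Gamma$ at height $y>0$ is $S_{\rho(y)}$, and the volume element of $\Gamma$ is $\sqrt{1+\rho'^2}\,dy$ times that of the slice. The Gaussian is a product of a horizontal and a vertical factor. Thus Fubini's theorem gives, for $(p,q)\in\R^n\times\R$, $t>0$ and $h\geq0$,
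\begin{equation}\label{eq:slice}
F_{(p,q),t}(\Gamma\cap\{y>h\})=\int_h^\infty G_t(y-q)\,F_{p,t}(S_{\rho(y)})\sqrt{1+\rho'(y)^2}\,dy.
\end{equation}
Moreover, $\Gamma$ has polynomial volume growth: it lies in $\{y\geq0\}$, and $\sqrt{1+\rho'^2}\leq1+\rho'$ gives
\[
\Vol(\Gamma\cap\{y\leq h\})\leq n\alpha(n)\rho(h)^{n-1}\big(h+\rho(h)\big)=O(h^n)\quad\text{as } h\to\infty.
\]

\section{Entropy of the grim reaper and the bowl solitons}

We first record two standard consequences of Huisken's formula, and then prove the two inequalities in Theorem \ref{thm:main}.

\subsection{Huisken's monotonicity formula}
If $M_\tau$ is a MCF of closed hypersurfaces, then Huisken's formula \cite[Theorem 3.1]{H} states that
\begin{equation}\label{eq:huisken}
F_{z,t}(M_0)\leq F_{z,t+s}(M_{-s})\qquad\text{for } s\geq0.
\end{equation}
Since $\Gamma$ is not closed, we verify the corresponding inequality for it directly.

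\begin{lemma}\label{lem:mono}
For $z\in\R^{n+1}$, $t>0$ and $s\geq0$, we have
\[
F_{z,t}(\Gamma)\leq F_{z+s\E,\,t+s}(\Gamma).
\]
\end{lemma}

\begin{proof}
Put $\Phi=(4\pi t)^{-\frac n2}\ee^{-\frac{|X-z|^2}{4t}}$, $w=\frac{X-z}{2t}$ and $V=w+\E$. Then $\nabla_\Gamma\Phi=-\Phi w^T$, and \eqref{eq:translator} gives $\dv_\Gamma V^T=\frac n{2t}+\lb{\E^\perp,V}$. Therefore
\begin{align*}
(\partial_t+\partial_{z_{n+1}})\Phi&=\Big(-\frac n{2t}+\lb{w,V}\Big)\Phi,\\
\dv_\Gamma(\Phi V^T)&=\Big(\frac n{2t}+\lb{\E^\perp-w^T,V}\Big)\Phi.
\end{align*}
The right-hand sides add up to $|V^\perp|^2\Phi$. Gaussian decay and polynomial volume growth allow us to differentiate under the integral sign, and show that the divergence integrates to zero. Hence
\[
(\partial_t+\partial_{z_{n+1}})F_{z,t}(\Gamma)=\int_\Gamma|V^\perp|^2\Phi\,d\mu\geq0.\qedhere
\]
\end{proof}

The entropy of the sphere is well known (see \cite{S} and \cite[Lemma 7.10]{CM}). We recall the computation for completeness.

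\begin{lemma}\label{lem:sphere}
We have $\lambda(\Sp^0)=2$, and $\lambda(\Sp^{n-1})=n\alpha(n)\big(\frac{n-1}{2\pi\ee}\big)^{\frac{n-1}2}$ for $n\geq2$.
\end{lemma}

\begin{proof}
The quantity $F_{p,t}(\Sp^0)=\ee^{-(1-p)^2/4t}+\ee^{-(1+p)^2/4t}$ is at most $2$ and tends to $2$ as $t\to\infty$. For $n\geq2$, apply \eqref{eq:huisken} to the shrinking spheres, rescale by $(t+s)^{-1/2}$ and let $s\to\infty$:
\[
F_{p,t}(S_1)\leq F_{p,t+s}\big(S_{\sqrt{1+2(n-1)s}}\big)\longrightarrow F_{0,1}\big(S_{\sqrt{2(n-1)}}\big).
\]
The limit equals $n\alpha(n)\big(\frac{n-1}{2\pi\ee}\big)^{\frac{n-1}2}$, and by \eqref{eq:scale} it is itself one of the values $F_{0,t}(S_1)$.
\end{proof}

\subsection{The entropy of $\Gamma^n$}
We begin with the upper bound.

\begin{lemma}\label{lem:upper}
$\lambda(\Gamma)\leq\lambda(\Sp^{n-1})$.
\end{lemma}

\begin{proof}
Fix $z$ and $t$, and cut $\Gamma$ at a height $h>0$. Below the cut, bound the exponential by $1$. Above it, use \eqref{eq:slice} with $\rho'(y)\leq\rho'(h)$, and bound the $F$-functional of each slice by $\lambda(\Sp^{n-1})$. Together with Lemma \ref{lem:mono}, this gives
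\[
F_{z,t}(\Gamma)\leq F_{z+s\E,\,t+s}(\Gamma)\leq\frac{\Vol(\Gamma\cap\{y\leq h\})}{(4\pi(t+s))^{n/2}}+\sqrt{1+\rho'(h)^2}\;\lambda(\Sp^{n-1}).
\]
Let $s\to\infty$, and then let $h\to\infty$ using \eqref{eq:rho}.
\end{proof}

The reverse inequality comes from viewing a high slice at its own scale.

\begin{lemma}\label{lem:lower}
$\lambda(\Gamma)\geq\lambda(\Sp^{n-1})$.
\end{lemma}

\begin{proof}
Fix $p\in\R^n$ and $t>0$. For $h>0$, put $R=\rho(h)$. Apply \eqref{eq:slice} to all of $\Gamma$, drop the square root and substitute $y=h+Ru$. By \eqref{eq:scale},
\[
\lambda(\Gamma)\geq F_{(Rp,h),\,R^2t}(\Gamma)\geq\int_{-h/R}^\infty G_t(u)\,F_{p,t}\big(S_{\rho(h+Ru)/R}\big)\,du.
\]
Now let $h\to\infty$. By \eqref{eq:rho}, $h/R\to\infty$. So for each fixed $u$ we eventually have $h+Ru\geq h/2$, and the mean value theorem gives
\[
\Big|\frac{\rho(h+Ru)}{R}-1\Big|\leq|u|\,\rho'(h/2)\longrightarrow0.
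\]
Since $F_{p,t}(S_r)$ is continuous in $r$, Fatou's lemma yields $\lambda(\Gamma)\geq F_{p,t}(S_1)$. Take the supremum over $p$ and $t$.
\end{proof}

Lemmas \ref{lem:upper} and \ref{lem:lower} give $\lambda(\Gamma^n)=\lambda(\Sp^{n-1})$ for every $n\geq1$, and Lemma \ref{lem:sphere} supplies the value. This proves Theorem \ref{thm:main}.

\end{document}
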